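# Learning Büchi Automata with Polynomially Many Queries in the Size of a Saturated FDFA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to learn an $\omega$-regular language from a teacher who answers membership queries and equivalence queries about Büchi automata. The algorithm of Li, Chen, Zhang and Liu is polynomial in the size of the periodic family of DFAs (FDFA) of the target. We replace this parameter by the size of a *smallest saturated FDFA*. That size can be exponentially smaller, and it is at most quadratic in the size of any deterministic parity automaton for the target. Our first learner asks polynomially many ordinary queries of polynomial size. Our second learner runs in polynomial time, with membership queries written as straight-line programs. Both have proper versions for deterministic Büchi and parity automata. Their hypotheses may grow with the length of the counterexamples, and we prove that this is unavoidable: with hypotheses of size polynomial in the target alone, even deterministic Büchi automata with small syntactic FDFAs require exponentially many queries.

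## 1 Introduction

Angluin's algorithm [1] learns a regular language with a number of queries polynomial in the size of its minimal DFA. For infinite words, no comparable bound has been known in terms of deterministic Büchi or parity automata. These automata can have many states with the same residual language, and a learner cannot tell such states apart by appending suffixes.

Maler and Pnueli [20] solved the problem for weak automata, where this difficulty does not arise. Learners for all $\omega$-regular languages use DFAs that read a prefix and a period [13, 5]. Li, Chen, Zhang and Liu [16] combined such families of DFAs with classification trees and a teacher for Büchi automata. Suppose that the *periodic* FDFA of the target has $n$ leading states and progress automata with at most $k$ states. Their algorithm then needs $O(n+nk)$ equivalence queries. Its variants for the syntactic and recurrent FDFAs need $O(n+n^3k)$, where $k$ is still the periodic parameter.

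Later work has not removed this dependence.

- Bohn, Li, Löding and Schewe [6] learn *fully saturated* FDFAs in polynomial time. These can be exponentially larger than syntactic FDFAs, which can in turn be exponentially larger than saturated FDFAs and deterministic parity automata. For syntactic FDFAs they give a passive learner.
- The learners for deterministic Büchi and co-Büchi automata in [17] are not known to be polynomial in the target automaton.
- Michaliszyn and Otop [22] obtain polynomial time using additional queries that reveal information about the teacher's automaton.
- Löding and Walukiewicz [19] learn history-deterministic co-Büchi automata passively.
- Strongly unambiguous Büchi automata are learnable with non-proper hypotheses, but they can be exponentially larger than deterministic ones. Under cryptographic assumptions, general Büchi automata are not polynomially predictable [3].

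Let $\sigma$ be the size of a smallest saturated FDFA for the target, $\Sigma$ the alphabet, and $m$ the length of the longest counterexample. Our contributions are as follows.

1. A learner that asks $\mathrm{poly}(\sigma,|\Sigma|)$ equivalence queries and $\mathrm{poly}(\sigma,|\Sigma|,m)$ ordinary membership queries, all of polynomial size (Theorem 1).
2. A learner with polynomial query bounds that also runs in time $\mathrm{poly}(\sigma,|\Sigma|,m)$, provided that membership queries may be compressed (Theorem 2).
3. Proper versions of both learners for deterministic Büchi and parity automata (Corollary 1).
4. An unconditional exponential lower bound for learners whose hypotheses are polynomial in the target alone (Theorem 3). For such learners, the periodic FDFA in the bounds of [16] cannot be replaced by the syntactic or the recurrent one.

We do not obtain polynomial time and uncompressed queries simultaneously. Proofs are in the appendix.

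## 2 Preliminaries

A *lasso* is a pair $(u,v)\in\Sigma^*\times\Sigma^+$. It denotes $uv^\omega$ and has length $|u|+|v|$. Distinct $\omega$-regular languages differ on some lasso. The target language is $L$, and $\chi(u,v)\in\{0,1\}$ indicates whether $uv^\omega\in L$.

We write NBA, DBA and DPA for nondeterministic Büchi, deterministic Büchi and deterministic parity automata. For a deterministic automaton $A$, the state reached on $w$ is $A(w)$. A word is a *$q$-loop* if it leads from the state $q$ to $q$.

**Definition 1.** An FDFA $(T,\{A^q\})$ consists of a deterministic leading automaton $T$ and a progress DFA $A^q$ for each state $q$ of $T$. It is a *saturated FDFA for $L$* if, for every lasso with $T(uv)=T(u)$,
$$\chi(u,v)=1\iff A^{T(u)}\text{ accepts }v .$$
Its *size* is the largest number of states of one of its automata. We write $\sigma(L)$ for the least $s\ge2$ such that $L$ has a saturated FDFA of size at most $s$.

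The periodic, syntactic and recurrent FDFAs [5] are saturated. We use the following published facts.

- A DBA with $n$ states has a saturated FDFA of size at most $2n$. A DPA with $n$ states and $k$ colours has one of size at most $kn$ [4].
- A saturated FDFA of size $s$ can be translated into an NBA with $O(s^5)$ states [4].
- Saturation is decidable in polynomial time [6].

**Queries.** A membership query returns $\chi(u,v)$. An equivalence query submits an NBA. The teacher answers "yes", or returns an explicitly written lasso on which the NBA is wrong. As usual, resource bounds may depend on the length $m$ of the longest counterexample received so far.

In a *compressed* membership query, $u$ and $v$ are given by straight-line programs, that is, acyclic grammars generating one word each. Compressed queries have been used for tree automata [21]. A teacher who holds an automaton answers them in polynomial time by multiplying transition matrices.

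**Classification trees.** We use the trees of Kearns and Vazirani [14], with the binary search of Rivest and Schapire [23], in two standard ways.

- *For a language $K\subseteq\Sigma^*$.* The leaves are access words and form the states of a DFA. For any two leaves $x,x'$, the tree stores a word $y$ such that exactly one of $xy,x'y$ belongs to $K$. A word $w$ misclassified by the DFA yields one new leaf after $O(\log(2+|w|))$ tests. The new separating word is a suffix of $w$.
- *For a leading automaton $M$* (as in [16]). Leaves are separated by lasso suffixes. If $M(p)=M(x)$ and $\chi(p,v)\ne\chi(x,v)$, then one of $p,x$ disagrees on $v^\omega$ with the access word of that state. Binary search on this word yields a new leaf. We call this *refining $M$*.

Separated words reach different leading states in every saturated FDFA for $L$. Hence $M$ never has more than $\sigma(L)$ states.

## 3 Büchi Automata Learning Framework based on Predictors

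The learner tries the guesses $s=2,4,8,\dots$ for $\sigma(L)$. For the current guess, put
$$N=s^4,\qquad \pi=N!,\qquad K_s=2^{(s|\Sigma|)^5}.$$
The $\pi$-th power of any transformation of at most $N$ points is idempotent.

**Definition 2.** A *predictor* consists of a leading automaton $M$ with at most $s$ states and, for each state $\mu$ of $M$:

- a list $H_1,\dots,H_t$ of DFAs with at most $N$ states each;
- a DFA $D$ over $\{0,1\}$.

A lasso $(x,v)$ is *aligned* if $v^\pi$ is an $M(x)$-loop. Its *predicted value* is computed with the data of $\mu=M(x)$. It is the output of $D$ on the bit string whose $i$-th bit says whether $H_i$ accepts $v^\pi$. A *mistake* is an aligned lasso whose predicted value differs from $\chi(x,v)$.

Different lassos for the same infinite word may have different predicted values.

**Overview of the framework.** A *predictor learner* (Sec. 4 or Sec. 5) maintains a predictor and updates it when given a mistake. The framework also maintains a bound $\ell$, initially $1$. It builds a DBA from the predictor and $\ell$ (Sec. 6) and submits it. On "yes" it stops. On a counterexample $(u,v)$, it takes the first applicable action below.

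1. If $|v|\ge K_s$, it runs the exhaustive search.
2. If $|v|>\ell$, it sets $\ell:=2|v|$.
3. Otherwise it extracts a mistake (Sec. 7) and passes it to the predictor learner.

**Exhaustive search.** The learner queries all lassos with $|u|<s^2$ and $|v|\le s^4$. It then looks for a saturated FDFA of size at most $s$ consistent with the answers, and submits the corresponding NBA. This takes time $K_s^{O(1)}$, which is polynomial in the length of the counterexample just received.

**Lemma 1.** If $s\ge\sigma(L)$, the exhaustive search submits an NBA for $L$.

A guess is abandoned if the exhaustive search fails, if $M$ exceeds $s$ states, or if the predictor learner runs out of candidates or exceeds the mistake bound stated for it below.

## 4 Majority-based Learning Algorithm for Predictors

When only queries are counted, halving [18] with a sampled majority, as in [8], is enough. Let $V$ be the set of remaining candidates, initially all languages with a saturated FDFA of size at most $s$. Write $u_\mu$ for the access word of $\mu$.

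The learner chooses a small sample from $V$ with the following property. On every lasso $(u_\mu,v)$ with $|v|\le\ell$ on which at least three quarters of $V$ agree, the majority of the sample agrees with them. The predicted value of $(x,v)$ is the majority vote of the sample on $(u_{M(x)},v)$.

On a mistake $(x,v)$ with $\mu=M(x)$, the learner queries $\chi(u_\mu,v)$. If this differs from $\chi(x,v)$, it refines $M$. Otherwise it removes from $V$ the candidates that are wrong on $(u_\mu,v)$.

**Lemma 2.** Let $s\ge\sigma(L)$. The predictors above can be chosen of size $\mathrm{poly}(s,|\Sigma|,\ell)$. If every mistake satisfies $|v|\le\ell$ for the current $\ell$, there are $O(s^2|\Sigma|\log s)$ mistakes in total.

## 5 Tree-based Learning Algorithm for Predictors

We now give an efficient predictor learner. Throughout this section, $s\ge\sigma(L)$ and $(T,\{A^q\})$ is a saturated FDFA for $L$ of size at most $s$. This FDFA is used only in the analysis.

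### 5.1 Chain Structure in Learning

Fix the current leading automaton $M$. Let $Z$ be the set of tuples $(q,q',\mu,f)$, where $q,q'$ are states of $T$, $\mu$ is a state of $M$, and $f$ is a state of $A^q$. Letters act on the last three components, and $|Z|\le N$.

Write $x\equiv y$ if $x$ and $y$ act identically on $Z$. The *rank* of $w$ is $\operatorname{rk}(w)=|Zw|$. A word $e$ is *idempotent* if $ee\equiv e$. For idempotents, write $e\preceq a$ if $ea\equiv ae\equiv e$. The following facts are checked in Appendix B.

- **(F1)** The value $\chi(x,v)$ depends only on $T(x)$ and the $\equiv$-class of $v$.
- **(F2)** Every $w^\pi$ is idempotent, and $\operatorname{rk}(xwy)\le\operatorname{rk}(w)$.
- **(F3)** If $a$ is idempotent and $\operatorname{rk}(awa)=\operatorname{rk}(a)$, then $(awa)^\pi\equiv a$. In particular, $e\preceq a$ implies $e\equiv a$ or $\operatorname{rk}(e)<\operatorname{rk}(a)$.

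**Definition 3.** A *chain at $\mu$* of length $d$ is a tuple $\mathbf a=(p;a_1,\dots,a_d)$ such that

- $M(p)=\mu$;
- $a_1\preceq\dots\preceq a_d$ are nonempty idempotent $\mu$-loops;
- $T(pa_i)=T(p)$ for all $i$.

Its *signature* is $(\chi(p,a_1),\dots,\chi(p,a_d))$. The chain is *alternating* if consecutive bits of the signature differ. With $q=T(p)$, its *anchor* is $(q,q,\mu,A^q(a_d))\in Z$.

We write $a$ for the last word $a_d$ of $\mathbf a$. Note that $a$ fixes the anchor. Alternating chains go back to Wagner [24] and, in algebraic form, to Carton and Perrin [9]. They are also related to natural colours [12].

The learner cannot observe ranks or anchors. It builds chains by two syntactic operations and observes only their signatures.

**Absorption.** For a $\mu$-loop $w$, define $\mathbf a[w]=(pa'_1;a'_1,\dots,a'_d)$ by
$$a'_d=(awa)^\pi,\qquad a'_i=(a'_{i+1}a_ia'_{i+1})^\pi\quad(i<d).$$
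A word $w$ is *good for $\mathbf a$* if it is a $\mu$-loop and $\mathbf a[w]$ has the same signature as $\mathbf a$. Goodness can be tested with $2d$ compressed membership queries.

**Lemma 3.** Let $\mathbf a$ be a chain at $\mu$.

1. For a $\mu$-loop $w$, the tuple $\mathbf a[w]$ is a chain at $\mu$. Its signature depends on $w$ only through the $\equiv$-class of $(awa)^\pi$.
2. A $\mu$-loop $w$ with $\operatorname{rk}(awa)=\operatorname{rk}(a)$ is good.
3. Every word that fixes the anchor of $\mathbf a$ is good.
4. If $\mathbf a$ is alternating, its length is at most $N$.

**Lifting.** Let $e$ be a nonempty idempotent $\mu$-loop and let $w$ be a $\mu$-loop. Put
$$b=(aea)^\pi,\qquad y=(aea)^{\pi-1}e,\qquad \mathbf a[bwb]=(p';c_1,\dots,c_d),$$
and define
$$\operatorname{lift}(\mathbf a,w,e)=(p'y;\ ec_1y,\dots,ec_dy).$$

**Lemma 4.** The tuple $\operatorname{lift}(\mathbf a,w,e)$ is a chain at $\mu$ with the signature of $\mathbf a[bwb]$. Its last word $e'$ satisfies $e'\preceq e$ and $\operatorname{rk}(e')\le\operatorname{rk}((bwb)^\pi)$. For $w=\epsilon$, the word $bwb$ is good for $\mathbf a$ if and only if $e$ is.

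### 5.2 Tree-based Learning Algorithm

For each $\mu$, the learner keeps a list of alternating chains, initially empty. Each chain is *active* or *retired*. An active chain has a classification tree for the language of its good words, and hence a DFA.

To predict on $(x,v)$, consider the active chains at $M(x)$ whose DFAs accept $v^\pi$. Select a longest one, taking the oldest in case of a tie, and output the last bit of its signature. If there is none, output $0$. This is a predictor in the sense of Def. 2.

**Retirement.** The good words need not have a small DFA. When the tree of $\mathbf a$ reaches $N+1$ leaves, the learner retires $\mathbf a$ and stores a set $W(\mathbf a)$. This set contains $\epsilon$ and all good words of the forms
$$xy\qquad\text{and}\qquad x'y\,a\,(xya)^{\pi-1},$$
where $x,x'$ are distinct leaves and $y$ is their separating word.

**Lemma 5.** For every retired chain $\mathbf a$, some $w\in W(\mathbf a)$ satisfies $\operatorname{rk}(awa)<\operatorname{rk}(a)$.

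*Example.* Let $L$ consist of the words in which some letter occurs only finitely often. Take a chain of length one whose word is a power of a single letter. A word is good if, together with that letter, it does not use the whole alphabet. This language needs $2^{|\Sigma|-1}$ DFA states. Once the chain has absorbed all letters but one, two states suffice. The pointed pairs of [19] play a similar role in passive learning.

**Mistake-guided refinement.** Given a mistake $(x,v)$, put $\mu=M(x)$ and $e_0=v^\pi$.

1. Suppose that the DFA of some active chain at $\mu$ is wrong about whether $e_0$ is good. Refine its tree, retire the chain if necessary, and return.
2. If the prediction selected no chain, put $\mathbf e=(xe_0;e_0)$. Otherwise let $\mathbf a$ be the selected chain, and compute $\operatorname{lift}(\mathbf a,\epsilon,e_0)=(p;t_1,\dots,t_d)$.
   - If $\chi(p,v)\ne\chi(x,v)$, refine $M$, delete all chains, and return.
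   - Otherwise put $\mathbf e=(p;t_1,\dots,t_d,e_0)$.
3. Repeat the following pass $N$ times. Go through all retired chains $\mathbf a$ at $\mu$ of the same length as $\mathbf e$, and all $w\in W(\mathbf a)$. Let $e$ be the current last word of $\mathbf e$, and put $b=(aea)^\pi$. If $bwb$ is good for $\mathbf a$, replace $\mathbf e$ by $\operatorname{lift}(\mathbf a,w,e)$.
4. Add $\mathbf e$ as an active chain, with a tree whose only leaf is $\epsilon$.

Step 3 lets a new chain profit from all earlier retirements. This gives the progress measure.

**Lemma 6.** A chain $\mathbf e$ added in Step 4 is alternating. If a chain $\mathbf a$ already in the list has the same length and anchor as $\mathbf e$, then $\operatorname{rk}(e)<\operatorname{rk}(a)$.

**Lemma 7.** The learner makes at most $s(N^3(N+1)+1)=O(s^{17})$ mistakes. With compressed membership queries, its running time is polynomial in $s$, $|\Sigma|$ and the length of the longest mistake.

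## 6 From Predictors to Büchi Automata

We construct a DBA that evaluates a predictor on all lassos with period at most $\ell$. Automata that are exact on short lassos were studied in [11]. The point here is that such a lasso lets a small deterministic automaton reread the period as often as it needs.

Choose a prime $P$ with $\ell<P\le2\ell$. The DBA $B$ simulates $M$ throughout and works in rounds. Each round has three stages.

1. **Find a period.** Try $p=1,\dots,\ell$ in turn. To try $p$, read $\ell P$ letters and compare those at offsets $jP$ and $jP+p$, for $0\le j<\ell$. Keep the first $p$ for which all comparisons succeed. If there is none, end the round with verdict $0$. From now on, a *block* is $p$ consecutive letters.
2. **Align.** Read $N$ blocks and store the current state $\mu$ of $M$.
3. **Evaluate.** Treat each DFA $H$ in the list of $\mu$ as follows. Run $H$ from its initial state on $N$ blocks. Count the number $c$ of further blocks until the state reached recurs, stopping at $c=N$ at the latest. Restart $H$, run it on $cN$ blocks, and feed its answer to $D$.

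The final output of $D$ is the *verdict* of the round. The automaton $B$ visits an accepting state exactly at the end of each round with verdict $1$.

**Lemma 8.** The DBA $B$ can be built in time polynomial in $N$, $\ell$, $|\Sigma|$ and the size of the predictor. Its rounds have polynomial length. On an input $uv^\omega$ with $|v|\le\ell$, every round that starts after $u$ determines an aligned lasso $(x,w)$ with $xw^\omega=uv^\omega$ and $|w|\le\ell$. The verdict of that round is the predicted value of $(x,w)$.

## 7 Counterexample Analysis

Given a counterexample $(u,v)$ with $|v|\le\ell$, the learner simulates $B$ until a round that starts after $u$ has a verdict different from $\chi(u,v)$.

**Lemma 9.** Such a round occurs among the first $|B|\,|v|$ rounds that start after $u$. Its lasso $(x,w)$ is a mistake of the predictor.

## 8 Complexity

Write $\sigma=\sigma(L)$. The learner does not know $\sigma$. The next two theorems use the predictor learners of Sec. 4 and Sec. 5, respectively.

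**Theorem 1 (Query Complexity).** There is a deterministic learner that finds an NBA for every $\omega$-regular language $L$ with $O((\sigma|\Sigma|)^5)$ equivalence queries and $\mathrm{poly}(\sigma,|\Sigma|,m)$ ordinary membership queries. Every query has size $\mathrm{poly}(\sigma,|\Sigma|,m)$.

**Theorem 2 (Time Complexity).** There is a deterministic learner with compressed membership queries that finds an NBA for every $\omega$-regular language $L$ in time $\mathrm{poly}(\sigma,|\Sigma|,m)$. It asks $O(\sigma^{17}+(\sigma|\Sigma|)^5)$ equivalence queries.

We have not optimized the exponents. When the periodic FDFA is close to minimal, the bounds of [16] are better.

**Corollary 1 (Proper Learning).** Both theorems hold for DBA targets with DBA hypotheses, with $\sigma$ replaced by twice the number of states of the target. They also hold for DPA targets with DPA hypotheses, with $\sigma$ replaced by the number of states times the number of colours.

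The number of equivalence queries is independent of $m$, but the sizes of the hypotheses, including the output, are not. In [16], hypothesis sizes are bounded in terms of the target alone. The next theorem shows that this feature cannot be kept.

**Theorem 3 (Lower Bound).** For every sufficiently large multiple $n$ of $3$, there is a family of DBAs over four letters with the following properties.

1. Each DBA has $O(n^4)$ states. The syntactic and recurrent FDFAs of its language have size $O(n^4)$.
2. Consider any deterministic learner whose hypotheses are NBAs with fewer than $3^{n/3}$ states. For some target in the family and some choice of counterexamples, it needs at least $2^n$ queries.

The bound holds with unlimited computation and membership queries of any length.

DBAs, DPAs and saturated FDFAs translate into NBAs of polynomial size. Theorem 3 therefore also excludes polynomial query bounds for learners that use these as hypotheses of size polynomial in the target. The adversary's counterexamples may be long, so there is no conflict with Theorems 1 and 2.

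The proof uses a variant of the language of Kuperberg and Skrzypczak [15], with an adversary in the spirit of [2]. The idea of making the right congruence informative appears in [7].

## 9 Discussion and Future Works

The main remaining question is whether Theorem 2 holds with uncompressed membership queries. Theorem 1 shows that there is no information-theoretic obstacle. The tree-based learner, however, uses nested powers, and we do not know how to shorten these words efficiently while keeping their ranks low.

The tree-based learner uses the target only through its action on $Z$, fact (F1) and Lemma 3(3). It would be interesting to carry it over to layered automata [10] and to the families of weak automata in [6]. We have not implemented the algorithms.

## References

1. D. Angluin. Learning regular sets from queries and counterexamples. *Inf. Comput.* 75, 1987.
2. D. Angluin. Negative results for equivalence queries. *Mach. Learn.* 5, 1990.
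3. D. Angluin, T. Antonopoulos, D. Fisman. Strongly unambiguous Büchi automata are polynomially predictable with membership queries. *CSL* 2020.
4. D. Angluin, U. Boker, D. Fisman. Families of DFAs as acceptors of ω-regular languages. *LMCS* 14(1), 2018.
5. D. Angluin, D. Fisman. Learning regular omega languages. *Theor. Comput. Sci.* 650, 2016.
6. L. Bohn, Y. Li, C. Löding, S. Schewe. Saturation problems for families of automata. *ICALP* 2025.
7. L. Bohn, C. Löding. Constructing deterministic ω-automata from examples by an extension of the RPNI algorithm. *MFCS* 2021.
8. N. Bshouty, R. Cleve, R. Gavaldà, S. Kannan, C. Tamon. Oracles and queries that are sufficient for exact learning. *JCSS* 52, 1996.
9. O. Carton, D. Perrin. Chains and superchains for ω-rational sets, automata and semigroups. *Int. J. Algebra Comput.* 7, 1997.
10. A. Casares, C. Löding, I. Walukiewicz. Layered automata: A canonical model for automata over infinite words. arXiv:2601.15940, 2026.
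11. R. Dimitrova, B. Finkbeiner, H. Torfah. Approximate automata for omega-regular languages. *ATVA* 2019.
12. R. Ehlers, S. Schewe. Natural colors of infinite words. *FSTTCS* 2022.
13. A. Farzan, Y.-F. Chen, E. Clarke, Y.-K. Tsay, B.-Y. Wang. Extending automated compositional verification to the full class of omega-regular languages. *TACAS* 2008.
14. M. Kearns, U. Vazirani. *An Introduction to Computational Learning Theory.* MIT Press, 1994.
15. D. Kuperberg, M. Skrzypczak. On determinisation of good-for-games automata. *ICALP* 2015.
16. Y. Li, Y.-F. Chen, L. Zhang, D. Liu. A novel learning algorithm for Büchi automata based on family of DFAs and classification trees. arXiv, 2016.
17. Y. Li, S. Schewe, Q. Tang. Angluin-style learning of deterministic Büchi and co-Büchi automata. *IJCAI* 2024.
18. N. Littlestone. Learning quickly when irrelevant attributes abound. *Mach. Learn.* 2, 1988.
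19. C. Löding, I. Walukiewicz. Minimal history-deterministic co-Büchi automata: Congruences and passive learning. *LICS* 2025.
20. O. Maler, A. Pnueli. On the learnability of infinitary regular sets. *Inf. Comput.* 118, 1995.
21. I. Marušić, J. Worrell. Complexity of equivalence and learning for multiplicity tree automata. *JMLR* 16, 2015.
22. J. Michaliszyn, J. Otop. Learning infinite-word automata with loop-index queries. *Artif. Intell.* 307, 2022.
23. R. Rivest, R. Schapire. Inference of finite automata using homing sequences. *Inf. Comput.* 103, 1993.
24. K. Wagner. On ω-regular sets. *Inf. Control* 43, 1979.

# Appendix

## A Proofs of Lem. 1 and Lem. 2

**Proof of Lemma 1.** Suppose that two saturated FDFAs of size at most $s$ define different languages. The languages differ on a lasso $(u,v)$. After replacing it by a suitable $(uv^i,v^j)$, we may assume that $v$ loops after $u$ in both leading automata.

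Replace $u$ by a shortest word reaching the same pair of leading states. Then replace $v$ by a shortest nonempty word reaching the same four states in the two leading automata and the two relevant progress automata. The FDFAs still disagree, and now $|u|<s^2$ and $|v|\le s^4$.

Hence $L$ is the only language consistent with the answers that has a saturated FDFA of size at most $s$. ∎

**Proof of Lemma 2.** There are at most $R=s(|\Sigma|+1)^\ell$ lassos $(u_\mu,v)$ with $|v|\le\ell$. Sample $t$ members of $V$ independently and uniformly, with $t$ odd. Fix a lasso on which at least three quarters of $V$ agree. By Hoeffding's inequality, the sample majority disagrees with them with probability at most $e^{-t/8}$. Thus a suitable sample exists as soon as $t>8\ln R$, and it can be found by enumeration.

Next we express the vote as a predictor. Take a sampled language with saturated FDFA $(T,\{A^q\})$. For each $q$, let $H_q$ accept $w$ if $T(u_\mu w)=q$ and $A^q$ accepts $w$. This DFA has at most $s^2$ states. The word $v^\pi$ loops on $T(u_\mu v^\pi)$. Hence $u_\mu v^\omega$ belongs to the sampled language if and only if some $H_q$ accepts $v^\pi$, and at most one of them does. The DFA $D$ therefore only has to count ones.

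Fewer than $s$ mistakes refine $M$. At every other mistake, the sample majority is wrong on $(u_\mu,v)$. So fewer than three quarters of $V$ are right on this lasso, and $V$ shrinks by a factor of at least $4/3$. The target is never removed, and initially $\log|V|=O(s^2|\Sigma|\log s)$. ∎

## B Correctness and Termination of the Tree-based Algorithm

**The facts (F1)–(F3).** Equivalent words act identically on $T$, on $M$ and on every $A^q$. Put $q=T(xv^\pi)$. Then $v^\pi$ is a $q$-loop, so $\chi(x,v)=1$ if and only if $A^q$ accepts $v^\pi$. This gives (F1). Fact (F2) is immediate.

For (F3), suppose that $\operatorname{rk}(awa)=\operatorname{rk}(a)$. Then $awa$ acts as $a$ followed by a permutation of $Za$. The $\pi$-th power of this permutation is the identity, so $(awa)^\pi\equiv a$. Finally, $e\preceq a$ implies $e\equiv aea\equiv(aea)^\pi$, which gives the last assertion.

**Proof of Lemma 3.**

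(1) The words $a'_i$ are idempotent $\mu$-loops, and $a'_i\preceq a'_{i+1}$ by construction. Since $a'_1a'_i\equiv a'_1$, each $a'_i$ loops on $T(pa'_1)$. The class of $a'_d$ determines the classes of all the $a'_i$. By (F1), it determines the signature.

(2) By (F3), $a'_d\equiv a_d$. Downward induction gives $a'_i\equiv(a_{i+1}a_ia_{i+1})^\pi\equiv a_i$. Hence $T(pa'_1)=T(p)$, and (F1) applies.

(3) Put $q=T(p)$. For nonempty $q$-loops $x,y$, write $x\approx y$ if $\chi(p,lxr)=\chi(p,lyr)$ for all $q$-loops $l,r$. This relation is compatible with multiplication by $q$-loops on both sides. Moreover,
$$A^q(x)=A^q(y)\ \Longrightarrow\ x\approx y. \tag{1}$$
Indeed, $p(lxr)^\omega=pl(xrl)^\omega$ and $T(pl)=q$. So $\chi(p,lxr)$ is determined by $A^q(xrl)$, and hence by $A^q(x)$. In particular, $\equiv$ implies $\approx$ on nonempty $q$-loops.

Suppose that $w$ fixes the anchor. Then $w$ is a $\mu$-loop and a $q$-loop, and $A^q(aw)=A^q(a)$. By (1), $aw\approx a$. Therefore
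$$a'_d=(awa)^\pi\approx(aa)^\pi\approx a_d.$$
Downward induction gives $a'_i\approx(a_{i+1}a_ia_{i+1})^\pi\approx a_i$. All these words are $q$-loops, so $T(pa'_1)=q$. It follows that
$$\chi(pa'_1,a'_i)=\chi(p,a'_i)=\chi(p,a_i).$$

(4) By (F1), consecutive words of an alternating chain are inequivalent. By (F3), their ranks strictly increase. ∎

**Proof of Lemma 4.** We have $c_d\equiv(bwb)^\pi$ and $c_i\preceq b\preceq a$ for all $i$. Since $e$ and $a$ are idempotent,
$$c_i\,ye\,c_j\equiv c_i(aea)^{\pi-1}aea\,c_j\equiv c_i\,b\,c_j\equiv c_ic_j. \tag{2}$$
Hence $(ec_iy)(ec_jy)\equiv ec_ic_jy$. The words $ec_iy$ are therefore idempotent and ordered by $\preceq$. They are $\mu$-loops, and $M(p'y)=\mu$.

Since $T(p')=T(p'c_i)$, equation (2) gives
$$T(p'yec_i)=T(p'c_iyec_i)=T(p').$$
Consequently $ec_iy$ loops on $T(p'y)$, and the tuple is a chain. By (F1) and (2),
$$\chi(p'y,\,ec_iy)=\chi(p'y,\,ec_ic_iy)=\chi(p'yec_i,\,c_iyec_i)=\chi(p',c_i).$$
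So the signatures agree.

The word $e'=ec_dy$ begins and ends with $e$, so $e'\preceq e$. It has $c_d$ as a factor, which gives the bound on its rank. For $w=\epsilon$, we have $(abba)^\pi\equiv b=(aea)^\pi$. The last assertion now follows from Lemma 3(1). ∎

**Proof of Lemma 5.** Let $z$ be the anchor. Among the $N+1$ leaves, there are two, $x$ and $x'$, with $zx=zx'$. Name them so that, for their separating word $y$, the word $g=xy$ is good and $g'=x'y$ is not.

We have $zg=zg'$. Since $g$ is a $\mu$-loop, so is $g'$. Lemma 3(2) now gives
$$\operatorname{rk}(ag'a)<\operatorname{rk}(a).$$

If $\operatorname{rk}(aga)<\operatorname{rk}(a)$, take $w=g$. Otherwise $(aga)^\pi\equiv a$ by (F3). Put $h=g'a(ga)^{\pi-1}$. Using $za=z$, we obtain
$$zh=z(ga)^\pi=z(aga)^\pi=z.$$
By Lemma 3(3), $h$ is good, so $h\in W(\mathbf a)$. The word $aha$ has $ag'a$ as a factor, so $w=h$ works. ∎

**Proof of Lemma 6.** *The new chain is alternating.* Alignment makes $e_0$ a $\mu$-loop. If no chain was selected, $(xe_0;e_0)$ is a chain of length one.

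Otherwise, the DFA of the selected chain accepts $e_0$. Step 1 did not apply, so $e_0$ is good for that chain. By Lemma 4, $(p;t_1,\dots,t_d)$ has the same signature as the selected chain, and $t_d\preceq e_0$. Thus
$$T(pe_0)=T(pt_de_0)=T(p).$$
The bit $\chi(p,t_d)$ is the predicted value. The bit $\chi(p,e_0)=\chi(x,v)$ is its opposite. Hence Step 2 produces an alternating chain.

By Lemma 4, every replacement in Step 3 preserves length and alternation. The final last word satisfies $e\preceq e_0$.

*Step 3 stabilizes.* By (F3), every change of the $\equiv$-class of $e$ lowers its rank. There are at most $N-1$ such changes, so some pass makes none. The outcome of each test, and the class it produces, depend on $\mathbf e$ only through the class of $e$. Hence no later pass changes this class either.

By Lemma 4, the final $e$ therefore has the following property. For every retired $\mathbf a$ at $\mu$ of the same length and every $w\in W(\mathbf a)$, with $b=(aea)^\pi$,
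$$bwb\text{ good for }\mathbf a\ \Longrightarrow\ \operatorname{rk}(e)\le\operatorname{rk}((bwb)^\pi). \tag{3}$$

*The rank decreases.* Let $\mathbf a$ have the same length as $\mathbf e$ and the same anchor $z$. Then $\mathbf a$ is a chain at $\mu$, and $za=ze=z$. Since $e\preceq e_0$, also $ze_0=z$. By Lemma 3(3), $e_0$ is good for $\mathbf a$.

If $\mathbf a$ were active, its DFA would accept $e_0$, because Step 1 did not apply. The selected chain would then be at least as long as $\mathbf a$, and $\mathbf e$ would be strictly longer. So $\mathbf a$ is retired.

The word $b=(aea)^\pi$ fixes $z$, so $bb$ is good for $\mathbf a$. Applying (3) with $w=\epsilon$ gives
$$\operatorname{rk}(e)\le\operatorname{rk}(b)\le\operatorname{rk}(a).$$
Suppose that equality holds throughout. Then $b\equiv a$ by (F3). Take $w\in W(\mathbf a)$ from Lemma 5. This word is good, and by Lemma 3(1) so is $bwb\equiv awa$. Now (3) gives
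$$\operatorname{rk}(e)\le\operatorname{rk}(awa)<\operatorname{rk}(a),$$
a contradiction. ∎

**Proof of Lemma 7.** Fix $M$. There are at most $N$ lengths, $N$ anchors and $N$ ranks. By Lemma 6, at most $N^3$ chains are added. Each accounts for one mistake at its creation and at most $N$ mistakes in Step 1. At most one further mistake refines $M$, and there are at most $s$ versions of $M$. This proves the mistake bound.

Store all words in one straight-line program. A concatenation adds one rule. A power with exponent at most $\pi$ adds $O(N\log N)$ rules. Access words have length at most $N$. The separating words in the trees of chains are suffixes of words $v^\pi$, so each needs $O(|v|+N\log N)$ rules. Each mistake causes polynomially many such operations. Hence the program has polynomial size.

Runs of explicit automata on compressed words can be computed in polynomial time. Binary search takes polynomially many steps, since all word lengths have polynomially many bits. The suffixes used to refine $M$ have programs of polynomial size, and they are never used to build chains. ∎

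## C Proofs of Lem. 8 and Lem. 9

**Proof of Lemma 8.** A state of $B$ stores one letter, a constant number of states of $M$, $H$ and $D$, an index into a list, and a constant number of counters bounded by $\max(2\ell,N^2)$. One stored letter suffices because $p<P$, so each comparison ends before the next begins. This gives the bounds on size and construction time. Every loop in a round is bounded by these counters or by the length of the list.

Consider a round that starts after $u$. The remaining input has period $|v|$. Since $P$ is a prime larger than $|v|$, the offsets $0,P,\dots,(\ell-1)P$ meet every residue modulo $|v|$. The test for $p$ therefore succeeds exactly when $p$ is a period of the remaining input. It succeeds for $p=|v|$ at the latest.

After Stage 1, the remaining input is $w^\omega$ for a word $w$ of length $p$. Let $x$ be the prefix read by the end of Stage 2. The state $M(x)$ lies on a cycle of the action of $w$, and the length of this cycle divides $\pi$. Thus $(x,w)$ is aligned.

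In Stage 3, $c$ is the length of the cycle that $H$ enters on powers of $w$. Both $cN$ and $\pi$ are multiples of $c$ and are at least $N$. Hence $H(w^{cN})=H(w^\pi)$, and the verdict is the predicted value. ∎

**Proof of Lemma 9.** If $B$ wrongly accepts, infinitely many rounds have verdict $1$. If it wrongly rejects, all but finitely many have verdict $0$. In both cases, infinitely many verdicts are wrong.

After $u$, the state of $B$ and the input position modulo $|v|$ at the start of a round determine both its verdict and the corresponding pair for the next round. There are at most $|B|\,|v|$ such pairs. Every pair that ever occurs therefore occurs within that many rounds. Lemma 8 completes the proof. ∎

## D Proofs of Thm. 1, Thm. 2 and Cor. 1

Consider one guess $s$. Each increase of $\ell$ at least doubles it, and $\ell<2K_s$. Hence there are $O((s|\Sigma|)^5)$ increases. Every other unsuccessful equivalence query supplies a mistake, starts the exhaustive search, or concludes that search. Together with Lemma 2 or Lemma 7, this bounds the number of equivalence queries for this guess.

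We always have $\ell\le\max(1,2m)$. By Lemmas 8 and 9, hypotheses and mistakes have size $\mathrm{poly}(s,|\Sigma|,m)$, and the translations in both directions take polynomial time. The exhaustive search is run only when $m\ge K_s$, so it also takes polynomial time.

The majority-based learner makes membership queries only to process mistakes and maintain $M$. These are polynomially many explicit queries of polynomial length. The running time of the tree-based learner is bounded in Lemma 7.

These resource bounds also hold for guesses $s<\sigma$. All operations are syntactic and remain defined, each mistake adds at most one chain and increases the maximal chain length by at most one, and the guess is abandoned when it exceeds its budget.

For $s\ge\sigma$, Lemmas 1, 2 and 7 show that the guess is never abandoned. It must therefore end with the answer "yes". The last guess is less than $2\sigma$, and summing over the guesses proves both theorems.

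For Corollary 1, note that all hypotheses outside the exhaustive search are DBAs, and hence also DPAs. In the exhaustive search, enumerate instead the DBAs with at most $s/2$ states, or the DPAs whose number of states times number of colours is at most $s$. Their languages have saturated FDFAs of size at most $s$. The proof of Lemma 1 therefore applies as soon as the target is among the enumerated automata. ∎

## E Proof of Thm. 3

Let $\Sigma=\{a,b,c,\#\}$. The first three letters act on the *positions* $1,\dots,n$:

- $a$ is the cyclic shift $i\mapsto i+1$;
- $b$ exchanges $1$ and $2$;
- $c$ is undefined on $1$ and fixes the other positions.

A *token* starts at some time in some position and follows the input. It *dies* when its next move is undefined. Let $L_n$ be the set of words in $\{a,b,c\}^\omega$ on which every token dies. This language is $\omega$-regular, since an NBA for its complement can guess a $\#$ or a token that never dies.

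We show that $L_n$ has no small NBA, although it agrees with some small DBA on any set of fewer than $2^n$ words.

**Lemma 10.** Every NBA for $L_n$ has at least $3^{n/3}$ states.

*Proof.* Let the NBA have $k$ states. The letters $a,b$ generate the symmetric group. Choose $z\in\{a,b\}^+$ that acts as the identity and whose prefixes realize every permutation.

The word $(z^kca)^\omega$ belongs to $L_n$. Fix an accepting run on it. In the $t$-th factor $z^k$, some state $q_t$ occurs at two boundaries between copies of $z$. So $q_t$ has a loop labelled by a positive power of $z$. The permutations induced by $\{a,b\}$-labelled loops at $q_t$ form a group $G_t$.

Suppose that every $G_t$ has an orbit $O_t$ of size greater than $2n/3$. Then more than $n/3$ positions $i\in O_t$ satisfy $ia\in O_{t+1}$. We may therefore choose such a position $i_t\ne1$.

At the chosen occurrence of each $q_t$ with $t\ge2$, insert a loop that sends $i_{t-1}a$ to $i_t$. The new run is still accepting. However, the token that starts in position $i_1$ at the chosen occurrence of $q_1$ never dies. This contradicts the choice of the NBA.

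Hence, for some $t$, all orbits of $G_t$ have size at most $2n/3$. Some union $S$ of orbits then satisfies $n/3\le|S|\le2n/3$.

Consider the loop labelled $z^j$ at $q_t$. Suppose that two prefixes $z',z''$ of $z$ reach the same state along this loop, and write $z^j=z'y$. Both $z'y$ and $z''y$ label loops at $q_t$. Thus $Sz'y=S=Sz''y$, and so $Sz'=Sz''$.

As $z'$ ranges over the prefixes of $z$, the set $Sz'$ ranges over all sets of size $|S|$. Therefore
$$k\ge\binom n{|S|}\ge\binom n{n/3}\ge3^{n/3}.\qquad∎$$

**The targets.** For a map $r:\mathbb Z_{n^2}\to\{1,\dots,n\}$ and a word $\kappa\in\{a,b\}^n$, define a DBA $A_{r,\kappa}$ as follows.

Its *main states* are the triples $(i,j,f)$, where $i$ is a position, $j\in\mathbb Z_{n^2}$ and $f\in\{0,1\}$. Such a state is accepting if $f=1$. The initial state is $(1,0,0)$. On a letter $x\in\{a,b,c\}$, the automaton moves to $(ix,j,0)$ if $ix$ is defined. Otherwise it *restarts* by moving to $(r(j+1),j+1,1)$.

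Number the main states $1,\dots,2n^3$. On $\#$, main state number $g$ moves to a state named $\kappa a^gb$. There is one state for each suffix $y$ of these names. For $y\neq\epsilon$, the state $y$ is non-accepting. It moves to the state $y'$ on the letter $x$ if $y=xy'$, and to a rejecting sink on every other letter. The state $\epsilon$ is an accepting sink. In total there are $O(n^4)$ states.

All states have different languages. The state $y$ accepts exactly $y\Sigma^\omega$. Among words that start with $\#$, main state $g$ accepts exactly $\#\kappa a^gb\,\Sigma^\omega$. Hence the reachable part of $A_{r,\kappa}$ is the automaton of the right congruence $\sim$ of its language. This is the leading automaton of the syntactic and recurrent FDFAs.

The syntactic progress congruence at $u$ identifies $x$ and $y$ if $ux\sim uy$ and $\chi(u,xv)=\chi(u,yv)$ whenever $uxv\sim u$ [5]. This holds whenever $x$ and $y$, read after $u$, reach the same state and agree on whether an accepting state is visited. So this congruence has $O(n^4)$ classes. The recurrent congruence is coarser. This proves part 1 of the theorem.

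**Lemma 11.** Choose $r$ and $\kappa$ uniformly and independently. For large $n$ and every fixed $\alpha\in\Sigma^\omega$, the probability that $A_{r,\kappa}$ and $L_n$ disagree on $\alpha$ is at most $2^{-n}$.

*Proof.* If $\alpha$ contains $\#$, then $\alpha\notin L_n$. It can be accepted only if the $n$ letters after its first $\#$ spell $\kappa$. This has probability at most $2^{-n}$.

If $\alpha\in L_n$, every token followed by the automaton dies. There are infinitely many restarts, so $\alpha$ is accepted.

In the remaining case, fix a token that starts at some time $t$ and never dies. Fix a pair $(i,j)$, and consider the run started from this pair at time $t$. Its first $n^2$ restarts inspect distinct entries of $r$. Conditioned on the entries inspected earlier, each restart lands on the fixed token with probability $1/n$. Once this happens, there are no further restarts.

Hence this run accepts with probability at most $(1-1/n)^{n^2}\le e^{-n}$. A union bound over the $n^3$ pairs $(i,j)$ covers the actual run. It gives the bound $n^3e^{-n}$, which is at most $2^{-n}$ for large $n$. ∎

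**The adversary.** Answer all queries according to $L_n$. By Lemma 10, every hypothesis differs from $L_n$, so a lasso counterexample is always available.

After fewer than $2^n$ queries, the answers concern fewer than $2^n$ infinite words. By Lemma 11 and a union bound, some $A_{r,\kappa}$ agrees with $L_n$ on all of them. The entire dialogue is then a valid dialogue for this target, and no hypothesis has been accepted. This proves part 2. ∎
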